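# Range and depth of the entanglement produced by a quench of an anisotropic XY chain in a transverse field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the final state of an anisotropic XY chain whose transverse field is swept through both critical points at a rate $\tau^{-1}$. We obtain the concurrence and negativity at all separations and derive their scaling functions. For slow quenches, two-spin entanglement ends sharply at a fixed fraction of the mean defect spacing. The residual tangle is positive for every $\tau$ and falls as $\tau^{-1/2}$, which answers a question of Sengupta and Sen. Multipartite entanglement has neither a critical rate nor a finite range: at every $\tau$, a long block of $N$ spins has entanglement depth greater than $N/100$. For slow quenches, in every pure-state decomposition of the final state, a typical spin belongs to an entangled cluster whose size is at least exponential in $\tau$.

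## I. Introduction

Entanglement in a spin chain at thermal equilibrium is short ranged. Distant regions of a one-dimensional Gibbs state are exactly separable [1]. It was shown recently that such a state is even a mixture of products of blocks of bounded length [2]. Its entanglement depth [3] is therefore bounded, and its localizable entanglement [4] vanishes beyond a finite distance.

Much less is known about the states left behind by a passage through a quantum critical point. Cherng and Levitov [5] found the final state of an XY chain after a linear sweep of the field. Sengupta and Sen [6] computed its two-spin entanglement for separations $n\le 6$. They found that only even neighbors become entangled, that this requires $\tau$ to exceed a critical value, and that the concurrence at fixed $n$ falls as $\tau^{-1/2}$. They left open whether the multipartite remainder $M$ decays as a power of $\tau$ or vanishes at a finite $\tau$. Later work treated quantum discord [7], and finite final fields and noise for first and second neighbors [8]. For a sweep through one critical point, the quantum Fisher information witnesses multipartite entanglement that grows as a power of $\tau$ [9]. To our knowledge, the two-spin entanglement at general separation, the fate of $M$, and the depth of the final state have not been determined.

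In this work we address all three. Our main results are as follows. First, $M$ is at least four times the variance of the defect number per site, so it never vanishes. Second, we derive the scaling functions of concurrence and negativity. They give the range of two-spin entanglement, the growth $\tau_c^n\propto n^2$ of the critical quench times, and the asymptotic value of $M$. Third, the entanglement depth is proportional to the block length at every quench rate, including the rates at which no pair of spins is entangled. This is impossible in a Gibbs state of a chain with finite-range interactions. Finally, the largest probability with which two given second neighbors can lie in different entangled clusters is exponentially small in $\tau$. Typical clusters are thus exponentially longer than the Kibble–Zurek length $\sqrt\tau$.

Section II describes the final state and the measures of entanglement. Section III states and derives the results, and Sec. IV concludes.

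## II. Measures of entanglement

We consider

$$H=\frac14\sum_j\left[(1+\gamma)\sigma^x_j\sigma^x_{j+1}+(1-\gamma)\sigma^y_j\sigma^y_{j+1}+2h\,\sigma^z_j\right],\qquad 0<\gamma\le1, \tag{1}$$

with $h=t/\tau$, starting from the ground state at $t=-\infty$. A defect is a spin pointing against its ground-state direction at $h=+\infty$. We use Jordan–Wigner fermions for which $\hat n_j=c_j^\dagger c_j$ counts defects.

Our only dynamical input is the following result [5,6]. As $t\to\infty$ the anomalous correlators dephase, and every finite block tends to the number-conserving Gaussian state with

$$K_{ij}=\langle c_i^\dagger c_j\rangle=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,p_k\,e^{ik(i-j)},\qquad p_k=e^{-2s\sin^2k},\qquad s=\frac{\pi\gamma^2\tau}{2}. \tag{2}$$

All our statements concern this state. Reference [6] describes power-law sweeps with exponent $\alpha$ by the same $p_k$ with $\tau\to\tau/\alpha$, and our results carry over to that description.

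Since $p_k$ has period $\pi$, $K$ does not couple the even and odd sublattices. Within a sublattice, at a distance of $m$ sublattice steps, it equals

$$g_m=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{-y(\theta)+im\theta}=e^{-s}I_m(s),\qquad y(\theta)=\frac s2\,|1-e^{i\theta}|^2 . \tag{3}$$

The $g_m$ are positive and strictly decreasing in $|m|$. The defect density and the variance of the defect number per site are

$$a=g_0,\qquad v=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,p_k(1-p_k)=a-\sum_{m\in\mathbb Z}g_m^2 .$$

Rescaling $\theta$ by $\sqrt s$ in Eq. (3) and using dominated convergence gives, as $s\to\infty$,

$$a\sqrt{2\pi s}\to1,\qquad \sup_m\left|\frac{g_m}{a}-e^{-m^2/2s}\right|\to0,\qquad \frac va\to1-\frac1{\sqrt2}. \tag{4}$$

For a block $\Lambda$, let $|X\rangle$ be the spin configuration with defects on $X\subset\Lambda$. It is obtained from the vacuum by creation operators written in increasing order. The standard form of a Gaussian density matrix [10] is

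$$\langle X|\rho_\Lambda|Y\rangle=\frac{\det L[X,Y]}{\det(1+L)},\qquad L=K_\Lambda(1-K_\Lambda)^{-1}, \tag{5}$$

where $L[X,Y]$ is the submatrix with rows $X$ and columns $Y$.

We first take two spins at separation $n$. By Wick's theorem, the diagonal entries of their density matrix are

$$P_{11}=a^2-K_{0n}^2,\qquad P_{00}=(1-a)^2-K_{0n}^2,\qquad P_{01}=P_{10}\equiv P=a(1-a)+K_{0n}^2 .$$

They satisfy $P_{00}P_{11}=P^2-K_{0n}^2$. The only coherence is

$$b_n=\Big\langle c_0^\dagger\prod_{l=1}^{n-1}(1-2\hat n_l)\,c_n\Big\rangle .$$

The concurrence [11] is therefore

$$\mathcal C^n=2\max\Big\{0,\;|b_n|-\sqrt{P^2-K_{0n}^2}\Big\}. \tag{6}$$

The negativity is $\mathcal N^n=\max\{0,-\mu_-\}$, where $\mu_-\le\mu_+$ are the two numbers with sum $P_{00}+P_{11}$ and product $P_{00}P_{11}-b_n^2$.

As in Ref. [5], the string correlator is a determinant. For $n=2m$ it factorizes over the two sublattices. With $T_m=(g_{i-j})_{i,j=1}^m$, Wick's theorem gives

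$$b_{2m}=D_mE_m,\qquad D_m=\det(1-2T_m). \tag{7}$$

Here $E_m$ is the determinant of $1-2T_m$ with its last row replaced by $(g_1,\dots,g_m)$. The factor $D_m$ comes from the $m$ odd sites on the string, and $E_m$ from the even sites.

For example, $E_2=(1-2a)g_2+2g_1^2$. The expressions for $|b_4|$ and $|b_6|$ in the arXiv version of Ref. [6] agree with Eq. (7) only after the sign of $\langle\sigma^z\rangle$ is reversed. This affects the thresholds quoted there for $n=4,6$.

The factor $E_m$ is the expectation value of an operator of norm one that maps the sector $(\hat n_0,\hat n_n)=(0,1)$ to $(1,0)$. The Cauchy–Schwarz inequality then gives $|E_m|\le P$, and likewise $|b_n|\le P$.

The residual tangle [12] is

$$M=4a(1-a)-\sum_{n\ne0}(\mathcal C^n)^2 . \tag{8}$$

We sum over neighbors on both sides. Reference [6] sums over one side, which gives a larger value.

Because $\rho_\Lambda$ is mixed, $M>0$ does not by itself show that a finite block is entangled. For that we use the entanglement depth. A pure state has a unique finest tensor factorization, and we call the corresponding sets of spins its *clusters*. The depth of $\rho_\Lambda$ is the least $d$ such that $\rho_\Lambda$ is a mixture of pure states whose clusters contain at most $d$ spins [3].

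Write $\psi(X)=\langle X|\psi\rangle$. If $i$ and $j$ lie in different clusters of $\psi$, and $i,j\notin X$, then

$$\psi(X\cup i)\,\psi(X\cup j)=\psi(X)\,\psi(X\cup\{i,j\}). \tag{9}$$

This yields a bound on the depth, which adapts the $W$-state criterion of Gühne and Seevinck [13]. Let the clusters of $\psi$ have at most $d$ spins, and choose $S\subset\Lambda$ and weights $t_i>0$. We use Eq. (9) with $X=\emptyset$ for pairs in different clusters, and $2xy\le x^2+y^2$ for the other pairs. Summing over ordered pairs in $S$,

$$\sum_{i\ne j}t_it_j|\psi(i)\psi(j)|\le\sum_{i\ne j}t_it_j|\psi(\emptyset)\psi(\{i,j\})|+(d-1)\sum_it_i^2|\psi(i)|^2 .$$

We average this over a decomposition of $\rho_\Lambda$, with the triangle inequality on the left and the Cauchy–Schwarz inequality on the right. Inserting Eq. (5) and choosing $t_i=L_{ii}^{-1/2}$ gives

$$d\ge1+\frac1{|S|}\sum_{i\ne j\in S}(\cos\phi_{ij}-\sin\phi_{ij}),\qquad \cos\phi_{ij}=\frac{|L_{ij}|}{\sqrt{L_{ii}L_{jj}}},\quad 0\le\phi_{ij}\le\frac\pi2 . \tag{10}$$

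## III. Results

**Residual tangle.** Our first result is that *for every $\tau>0$,*

$$\mathcal C^n\le2|K_{0n}|,\qquad M\ge4v>0. \tag{11}$$

Indeed, $|b_n|\le P$ and $\sqrt{P^2-K_{0n}^2}\ge P-|K_{0n}|$, so Eq. (6) gives the first bound. It follows that $\sum_{n\neq0}(\mathcal C^n)^2\le4(a-v-a^2)$, and Eq. (8) gives the second. The first bound also reproduces the absence of entanglement at odd $n$. Thus the entanglement never becomes purely pairwise, which excludes one of the two alternatives raised in Ref. [6].

**Scaling functions and range.** Let $\kappa=\sqrt{2/\pi}$ and $\varphi(u)=e^{-u^2/2}$. For $0\le x\le1$, let $\mathcal G_x$ be the integral operator on $[0,x]$ with kernel $\kappa\varphi(u-u')$. It is positive and has trace $\kappa x<1$. Define

$$D(x)=\det(1-\mathcal G_x),\qquad E(x)=D(x)\,[(1-\mathcal G_x)^{-1}\varphi](x),$$

$$F(x)=D(x)E(x)-\sqrt{1-e^{-x^2}} . \tag{12}$$

Our second result is that *$F$ has a single zero $x_*\in(0,1)$, and that as $\tau\to\infty$, uniformly in even $n>0$,*

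$$\mathcal C^n=a\,[\,2F(x)+o(1)\,],\qquad \mathcal N^n=a^2\,[\,D(x)^2E(x)^2-1+e^{-x^2}+o(1)\,], \tag{13}$$

*where $x=n/(2\sqrt s)$ and the leading terms are replaced by zero for $x\ge x_*$. For large $\tau$ the entangled separations are exactly $n=2,4,\dots,R$ for some $R(\tau)$, and $\mathcal C^n$ decreases strictly along this list. With $\tau_c^n=\inf\{\tau:\mathcal C^n>0\}$,*

$$\lim_{\tau\to\infty}Ra=\kappa x_*,\qquad \lim_{\substack{n\to\infty\\ n\ \rm even}}\frac{\gamma^2\tau_c^n}{n^2}=\frac1{2\pi x_*^2},\qquad \lim_{\tau\to\infty}\gamma\sqrt\tau\,M=\frac4\pi(1-\eta), \tag{14}$$

*where $\eta=\kappa\int_0^{x_*}F^2dx\le1/\sqrt2$.*

To derive this, we begin with $2ma<1$. Then $\|2T_m\|\le{\rm tr}\,2T_m<1$, so $D_m>0$. The vector $z=(1-2T_m)^{-1}(g_1,\dots,g_m)^T$ has positive entries, by its Neumann series. Cramer's rule and the Schur complement formula give, respectively,

$$E_m=D_mz_m=D_m\Big(g_m+2\sum_{l=1}^m g_{m-l}z_l\Big),$$

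$$E_{m+1}=D_m\Big(g_{m+1}+2\sum_{l=1}^m g_{m+1-l}z_l\Big).$$

Since the $g_m$ decrease, $0<E_{m+1}<E_m$. The Schur complement formula also gives $D_{m+1}\le(1-2a)D_m$. Meanwhile $P_{00}P_{11}$ increases with $m$. Hence

$$f_m=|b_{2m}|-\sqrt{P_{00}P_{11}}$$

is strictly decreasing in the range $2ma<1$.

Next we bound $D_m$ for all $m$. The eigenvalues $\epsilon$ of $T_m$ lie in $[0,1]$ and obey $(1-2\epsilon)^2\le e^{-4\epsilon(1-\epsilon)}$. Also ${\rm tr}(T_m-T_m^2)\ge mv$. Thus $D_m^2\le e^{-4mv}$. By Eq. (6) and $|E_m|\le P$, a pair can be entangled only if

$$e^{-4mv}+(g_m/P)^2>1. \tag{15}$$

For $2ma\ge1$, Eq. (4) bounds the left side by $e^{-(2-\sqrt2)}+e^{-\pi/2}+o(1)$, which is less than $0.8$ for large $s$. No such pair is then entangled. Together with the monotonicity of $f_m$, this shows that the entangled separations form an initial list along which $\mathcal C^n$ decreases.

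Now let $s\to\infty$ with $m/\sqrt s\to x\in[0,1]$, so that $2ma\to\kappa x<1$. The $l$th term of the expansion of $D_m$ in principal minors is bounded by $(2ma)^l/l!$. The $l$th term of the Neumann series of $z_m/a$ is bounded by $(2ma)^l$. By Eq. (4), each term is a Riemann sum that converges to the corresponding term for $\mathcal G_x$. Hence

$$D_m\to D(x),\qquad E_m/a\to E(x),\qquad f_m/a\to F(x).$$

The same series show that $F$ is continuous, so the convergence is uniform for $m\le\sqrt s$.

The product $DE$ is nonincreasing, being a limit of decreasing sequences. Thus $F$ is strictly decreasing. We have $F(0)=1$. Since $E\le1$ and $D(x)\le e^{-\kappa x}$, we also have $F(1)\le e^{-\kappa}-\sqrt{1-e^{-1}}<0$. This proves that $x_*$ exists and is unique, and that $R/(2\sqrt s)\to x_*$. Equation (13) follows, where for the negativity we use $\mu_+\to1$.

Summing Eq. (13) gives $\sum_{n\ne0}(\mathcal C^n)^2=4a[\eta+o(1)]$. This yields the limit of $M$, and Eqs. (4) and (11) give $\eta\le1/\sqrt2$.

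For the limit of $\tau_c^n$, it remains to exclude distant entangled pairs at bounded $s$. On any interval $0<s\le s_0$ there is a constant $c>0$ with $P\ge v\ge cs$. The Bessel series gives $g_m\le(s/2)^m/m!$. Therefore $(g_m/P)^2\le1-e^{-4cs}$ throughout the interval once $m$ is large enough, and condition (15) fails. The behavior of $R$ then determines that of $\tau_c^n$, which completes the derivation.

The constants can be estimated by hand from

$$D=1-\kappa x+\frac{\kappa^2x^4}{12}-\frac{\kappa^2x^6}{60}+O(x^8),\qquad E=e^{-x^2/2}\Big[1+\frac{\kappa x^3}{6}+\frac{\kappa x^5}{60}+O(x^7)\Big].$$

The truncated series give $x_*\approx0.54$ and $\eta\approx0.14$. These estimates are not used in any proof. They indicate that two-spin entanglement ends at about $0.43$ defect spacings, and that pairs carry about $14\%$ of the single-site tangle.

**Entanglement depth.** Our third result is that *for every $\tau>0$ and every $N\ge112\,s$, a block of $N$ consecutive spins has depth*

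$$d>N/100. \tag{16}$$

The mechanism is that $p_k=1$ at $k=0$ and $\pi$, whatever the rate. This makes $L$ large and slowly varying inside a long block.

Take a sublattice with $\nu\ge N/2$ sites in the block, labeled $1,\dots,\nu$. On it, $L=Q^{-1}-1$, where $Q=1-T_\nu$ is the Toeplitz matrix with symbol $q=1-e^{-y}$.

Since $q\le y$, we have $Q\le(s/2)\Delta$, where $\Delta$ is the tridiagonal matrix with entries $(-1,2,-1)$. Inversion reverses the operator order, and the diagonal of $\Delta^{-1}$ is known, so

$$L_{ii}\ge\frac2s\,\frac{i(\nu+1-i)}{\nu+1}-1. \tag{17}$$

For a real vector $u$ with Fourier transform $\hat u$,

$$u^TQ^{-1}u=\max_z\,(2u^Tz-z^TQz)\le\int\frac{d\theta}{2\pi}\frac{|\hat u|^2}{q}.$$

Using $1/q\le1+1/y$ and taking $u=e_i-e_j$, we obtain

$$L_{ii}+L_{jj}-2L_{ij}\le\frac2s\int\frac{d\theta}{2\pi}\frac{|1-e^{i(i-j)\theta}|^2}{|1-e^{i\theta}|^2}=\frac2s\,|i-j| . \tag{18}$$

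Let $S$ consist of the sites with $|i-(\nu+1)/2|\le\nu/40$, so that $|S|\ge\nu/20-1$. If $S$ is empty, then $N<100$ and Eq. (16) is trivial. Otherwise, since $\nu\ge56s$, Eq. (17) gives for $i\in S$

$$\frac s2L_{ii}\ge0.249\,\nu-\frac s2\ge0.24\,\nu .$$

Write $L$ as the Gram matrix of vectors $\xi_i$. The distance from $\xi_i$ to the line through $\xi_j$ is at most $\|\xi_i-\xi_j\|$. By Eq. (18), for $i,j\in S$,

$$\sin^2\phi_{ij}\le\frac{\|\xi_i-\xi_j\|^2}{\|\xi_i\|^2}\le\frac{\nu/20}{0.24\,\nu}=\frac5{24}.$$

Hence $\cos\phi_{ij}-\sin\phi_{ij}>0.43$. Equation (10) now gives $d\ge1+0.43(\nu/20-2)>N/100$, as claimed.

The same estimate shows that *localizable entanglement is nonzero at every even separation and every quench rate*. Choose $N$ so large that both spins lie in $S$, and measure $\sigma^z$ on the rest of the block. With positive probability no defect is found. By Eq. (5), the concurrence of the pair is then a positive multiple of $\cos\phi_{ij}-\sin\phi_{ij}$.

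These statements do not conflict with Ref. [2]. The effective single-particle energies $\ln[(1-p_k)/p_k]$ diverge at $k=0,\pi$, so the final state is not a Gibbs state of a finite-range Hamiltonian.

**Size of a typical cluster.** Large depth means that large clusters cannot be avoided, but they could still be rare. We now show that for slow quenches they are typical.

Let $s\ge32$, and take two second neighbors at a distance greater than $s\,e^{s/96}$ from the ends of a block $\Lambda$. Let $w$ be the supremum, over all pure-state decompositions of $\rho_\Lambda$, of the probability that the two spins lie in different clusters. Our fourth result is that, *independently of the length of the block,*

$$(1-a)\,e^{-2s}\le w\le17\,s\,e^{-s/96}. \tag{19}$$

Thus $\ln(1/w)$ is of exact order $\tau$. By a union bound, *in every decomposition, any given run of $\lfloor e^{s/100}\rfloor$ successive even neighbors away from the ends lies in one cluster with probability at least $1-17s\,e^{-s/2400}$*. This probability tends to one as $\tau\to\infty$.

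For the lower bound, let $j$ be one of the two spins. Since $L\ge K_\Lambda\ge e^{-2s}$, we can write $L=L'+e^{-2s}e_je_j^T$ with $L'\ge0$. Let $\Gamma(L)$ be the operator with matrix elements $\det L[X,Y]$, which is positive for $L\ge0$. The Cauchy–Binet formula gives

$$\Gamma(L)=\Gamma(L')+e^{-2s}c_j^\dagger\Gamma(L')c_j .$$

In the last term spin $j$ is certainly a defect, and so forms a cluster by itself. The weight of this term is

$$1-\frac{\det(1+L')}{\det(1+L)}=e^{-2s}[(1+L)^{-1}]_{jj}=(1-a)e^{-2s}.$$

For the upper bound, fix a decomposition and let $\psi$ be a random member of it. We label the sites of the relevant sublattice by consecutive integers, so that the two spins are $j$ and $j+1$. The $c_i$ keep their full strings over $\Lambda$, and $c(u)=\sum_iu_ic_i$ for real $u$. We set

$$r=\lfloor s/32\rfloor,\qquad W=\lceil e^{r/3}\rceil .$$

The argument has four steps.

(i) *The filled long-wavelength modes keep the density of $\psi$ away from zero.* Let $u_i=\max\{0,1-|i-j|/W\}$. Then $\{c_j,c(u)^\dagger\}=1$, and the operator norm of $c(u)$ is $\|u\|\le\sqrt W$. Applying the anticommutator to $\psi$ gives

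$$1\le\|c(u)^\dagger\psi\|+\sqrt W\,\|c_j\psi\| .$$

Since $q\le y$, the average of $\|c(u)^\dagger\psi\|^2$ is at most $(s/2)\sum_i(u_{i+1}-u_i)^2=s/W$. By Markov's inequality, except with probability $4s/W$,

$$\|c_j\psi\|^2\ge\frac1{4W}. \tag{20}$$

(ii) *Factorization forces a fermionic mode to be occupied.* Let $i<j$ lie outside the cluster of $j$. Then for every configuration $X$,

$$\psi(X)\,(c_ic_j\psi)(X)+(c_i\psi)(X)\,(c_j\psi)(X)=0. \tag{21}$$

If $X$ contains $i$ or $j$, both terms vanish. Otherwise this is Eq. (9), because the string of $c_j$ contributes one extra minus sign in the first term, from site $i$. For $i=j$ the left side of Eq. (21) equals $(c_j\psi)(X)^2$ instead.

Now let $u$ be any vector with $u_j=1$ whose other nonzero entries lie to the left of $j$ and outside its cluster. Multiplying by $u_i$ and summing,

$$(c_j\psi)(X)^2=\psi(X)\,(c(u)c_j\psi)(X)+(c(u)\psi)(X)\,(c_j\psi)(X).$$

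We take absolute values, sum over $X$, and use the Cauchy–Schwarz inequality together with $c(u)c_j=-c_jc(u)$. The result is

$$\|c_j\psi\|^2\le2\|c(u)\psi\| . \tag{22}$$

(iii) *This mode can be chosen to have short wavelength.* Call $j$ *bad* if at least $r$ of the $2r-1$ sites preceding it lie outside its cluster. In that case choose $r$ such sites $x_1<\dots<x_r$, and put

$$c(u)=\prod_{l=1}^r(j-x_l)\;c[x_1,\dots,x_r,j],$$

where $c[\cdots]$ is the divided difference of the sequence $i\mapsto c_i$. This has $u_j=1$, so Eq. (22) applies.

A divided difference on integer nodes is a convex combination of divided differences of the same order on consecutive nodes within the same span [14]. To see this, add a missing integer $\zeta$ between the extreme nodes $\zeta_-$ and $\zeta_+$, and call the enlarged set $Z$. Then

$$(\zeta_+-\zeta_-)\,c[Z\setminus\zeta]=(\zeta_+-\zeta)\,c[Z\setminus\zeta_-]+(\zeta-\zeta_-)\,c[Z\setminus\zeta_+],$$

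and both sets on the right have a smaller span, so induction applies.

On the consecutive nodes $l,\dots,l+r$ the divided difference is $\nabla^rc_l/r!$, where $\nabla c_l=c_{l+1}-c_l$. Moreover $\prod_l(j-x_l)/r!\le\binom{2r-1}{r}\le4^r/2$. Therefore, if $j$ is bad,

$$\|c_j\psi\|^2\le4^rY,\qquad Y=\max_{j-2r+1\le l\le j-r}\|\nabla^rc_l\,\psi\| . \tag{23}$$

The quantity $Y$ makes no reference to the clusters of $\psi$. By Eq. (3), its mean square satisfies

$$\overline{Y^2}\le r\int\frac{d\theta}{2\pi}|1-e^{i\theta}|^{2r}e^{-y(\theta)}\le r\sup_{z\ge0}z^re^{-sz/2}=r\Big(\frac{2r}{es}\Big)^r\le r\,16^{-r}e^{-r}.$$

If Eqs. (20) and (23) both hold, then $Y\ge4^{-r}/(4W)$. Markov's inequality gives

$${\rm Prob}(j\text{ is bad})\le\frac{4s}W+16W^2re^{-r}\le6s\,e^{-r/3}, \tag{24}$$

where we used $e^{r/3}\le W\le2e^{r/3}$ and $r\le s/32$. The same bound holds for $j+1$.

(iv) *If neither site is bad, they share a cluster.* The cluster of $j$ then contains $j$ and at least $r$ of the sites $j-2r+1,\dots,j-1$. It therefore contains at least $r$ of the $2r-1$ sites $j-2r+2,\dots,j$. The cluster of $j+1$ also contains at least $r$ of these sites. The two clusters intersect, and hence coincide.

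It follows that $w\le12s\,e^{-r/3}\le17s\,e^{-s/96}$, which proves Eq. (19).

## IV. Conclusions

The two-spin entanglement produced by the quench follows Kibble–Zurek scaling at all separations. It has explicit scaling functions and a sharp range proportional to $\sqrt\tau$, and it accounts for a fixed fraction of the single-site tangle. The multipartite entanglement behaves differently. Its depth is proportional to the block length at every quench rate, and for slow quenches the typical cluster is at least exponentially large in $\tau$.

Some questions remain. The constants in Eqs. (16) and (19) have not been optimized, and we have not shown that $\ln(1/w)/s$ converges. We have also given no upper bound on the size of a typical cluster. Finally, both multipartite results rely on the exact form of the final state, in particular on $p_0=p_\pi=1$. We do not claim that they survive noise or a nonzero initial temperature, and it would be interesting to learn how such perturbations limit the depth.
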